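\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\title{Multiplier theorems without martingale transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short analytic proofs of the three main multiplier theorems of Ba\~nuelos, Baudoin, Chen and Sire. The tools are a Gaussian integral, a minimization in Hilbert space and a Legendre transform. The constant for spectral multipliers improves from $2(p^*-1)$ to $2^{|1-2/p|}$, and the constant for Riesz transforms on forms from $6(p^*-1)$ to $p^*-1$. The sharp constants on Lie groups of compact type are recovered. The diagonal case of the second order estimate is false as originally stated, and we prove a corrected version.
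\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Many of the best $L^p$ bounds for Riesz transforms come from the stochastic representation of Gundy and Varopoulos \cite{GV} and the martingale inequalities of Burkholder \cite{Bur} and of Ba\~nuelos and Wang \cite{BW}. For Lie groups, manifolds and vector bundles, see \cite{Arc,BB,BBC,BO15}. By allowing a general diffusion in the vertical direction, Ba\~nuelos, Baudoin, Chen and Sire \cite{BBCS} obtained dimension-free bounds for three families of operators:
\begin{itemize}
\item spectral multipliers of diffusion and Schr\"odinger operators;
\item generalized Riesz transforms of orders one and two on Lie groups;
\item generalized Riesz transforms on differential forms.
\end{itemize}
Their proofs go through the Green function of the vertical diffusion, an extension theorem, a stochastic integral representation and several martingale inequalities. For forms they also need the stochastic analysis of \cite{BBC}.

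Our purpose is to prove the three main theorems of \cite{BBCS} without these tools. Beyond textbook material we use only the basic properties of Laplacians listed in Section \ref{sec:setting}. We assume no $L^p$ bound for any martingale transform or singular integral. The intermediate results of \cite{BBCS} on general vertical diffusions are neither used nor reproved.

Throughout, $p^*=\max\{p,p/(p-1)\}$, and $\alpha$ is a finite complex Borel measure with total variation $\|\alpha\|$.

\begin{theorem}\label{thm:mult}
Let $L$ be the self-adjoint generator of a sub-Markov semigroup on a $\sigma$-finite measure space $(M,\mu)$, and let
\[
\Phi(x)=\int_{[0,\infty)}\Big(1-\frac{m}{\sqrt{m^2+x}}\Big)\,d\alpha(m),\qquad x\ge0.
\]
Then $\|\Phi(-L)f\|_p\le 2^{|1-2/p|}\,\|\alpha\|\,\|f\|_p$ for $1\le p<\infty$ and $f\in L^p(M,\mu)$.
\end{theorem}

This contains \cite[Theorem 1.1]{BBCS}, where $L=\Delta$ is a subelliptic diffusion operator and the constant is $2(p^*-1)$. It also contains \cite[Theorem 3.6]{BBCS}, where $L=\Delta+V$ with $V\le0$ and the constant is $6(p^*-1)$. The idea of averaging the semigroup is not new: it is remarked in \cite{BBCS} that Bernstein's theorem gives another proof of their Theorem 1.1. We only observe that the Gaussian integral makes Bernstein's theorem unnecessary.

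The next two theorems concern singular integrals, which cannot be obtained by such averaging. Their proofs are the main contribution of this paper. In both we consider
\begin{equation}\label{eq:Phi1}
\Phi_1(x)=\int_{[0,\infty)}\frac{d\alpha(m)}{\sqrt{x+m}},\qquad x>0 .
\end{equation}

\begin{theorem}\label{thm:lie}
Let $G$ be a Lie group of compact type with a bi-invariant metric, let $\X_1,\dots,\X_n$ be an orthonormal basis of its Lie algebra, and put $\Delta=\sum_k\X_k^2$. Let $1<p<\infty$, $f\in L^p(G)$ and $1\le i,j\le n$.
\begin{enumerate}
\item We have
\[
\|\Phi_1(-\Delta)\X_if\|_p\le\cot\Big(\frac{\pi}{2p^*}\Big)\|\alpha\|\,\|f\|_p .
\]
\item Let
\[
\Phi_2(x)=\int_{[0,\infty]}\frac{d\alpha(m)}{\sqrt{x+m^2}\,(\sqrt{x+m^2}-m)},\qquad x>0,
\]
where the integrand at $m=\infty$ is its limit $2/x$. Then
\[
\big\|\Phi_2(-\Delta)\tfrac12(\X_i\X_j+\X_j\X_i)f\big\|_p\le(p^*-1+\delta_{ij})\,\|\alpha\|\,\|f\|_p .
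\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{BBCS}, except for the Kronecker symbol $\delta_{ij}$. A correction is unavoidable: when $i=j$, the constant $p^*-1$ stated there fails for every $p$ (Remark \ref{rem:diag}).

\begin{theorem}\label{thm:hodge}
Let $\cL=dd^*+d^*d$ be the Hodge Laplacian of a complete Riemannian manifold whose Weitzenb\"ock curvature is non-negative. For $1<p<\infty$ and every differential form $\eta\in L^p$,
\[
\|\Phi_1(\cL)\,d\eta\|_p\le(p^*-1)\,\|\alpha\|\,\|\eta\|_p .
\]
\end{theorem}

The constant in \cite[Theorem 1.3]{BBCS} is $6(p^*-1)$.

Theorems \ref{thm:lie}(2) and \ref{thm:hodge} both follow from Theorem \ref{thm:local} below. It says that if $D$ is local and $e^{-tA}$ contracts $L^1$, then $\|Du\|_2\le\|Au\|_2$ implies $\|Du\|_p\le(p-1)^{-1}\|Au\|_p$ for $1<p\le2$. We have not found this statement in the literature, but its ingredients have close predecessors. The decomposition behind it is a vector-valued form of the obstacle decomposition with which Ouyang, Spector and Stockdale \cite{OSS} proved a dimension-free weak type $(1,1)$ bound; see \cite{CJLL,Ouh} for manifolds and magnetic operators. We combine it with the Burkholder--\v Sver\'ak integrand and the integration formula of Baernstein and Montgomery-Smith \cite{BMS}. Agazzi et al.\ \cite{Aga} recently proved Iwaniec's conjecture by applying a different projection argument to that integrand, and they announce an extension to the Beurling--Ahlfors transform on forms. They project onto Lipschitz functions and use that the determinant is a null Lagrangian. Our argument uses no Euclidean structure and allows $A$ to be nonlocal.

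For Theorem \ref{thm:lie}(1), the closest work is by Ba\~nuelos and Os\c ekowski \cite{BOdual}. They obtain the cotangent bound on $\R^n$ by the dual Bellman method (compare \cite{NV}), using a convex function whose Hessian determinant is bounded below. Their function involves an implicitly defined angle, and its properties are checked by lengthy computation. We follow their scheme, but define the function as a partial Legendre transform of that of Pichorides \cite{Pic}. The Hessian bound then follows from one use of the sub-mean value inequality. Legendre transforms have been used before to dualize Bellman functions, for instance in \cite{INV}.

\section{Preliminaries}

\subsection{Setting}\label{sec:setting}

We use the following standard facts.

\begin{itemize}
\item[(F1)] A symmetric sub-Markov semigroup contracts $L^r$ for $1\le r\le\infty$. This applies to the heat semigroup of a complete Riemannian manifold.

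\item[(F2)] On $G$ the fields $\X_k$ generate flows of isometries, so they are skew-symmetric and commute with bounded functions of $\Delta$. Moreover $\Dom(\sqrt{-\Delta})=W^{1,2}(G)$ and $\Dom(\Delta)\subset W^{2,2}_{\rm loc}$. Consequently, for $m>0$ the operators $R_k=\X_k(m-\Delta)^{-1/2}$ are skew-adjoint and $\sum_k\|R_kf\|_2^2\le\|f\|_2^2$.

\item[(F3)] On a complete manifold, $\cL$ is essentially self-adjoint on smooth compactly supported forms, and $d,d^*$ commute with its bounded functions \cite{Str}. If the Weitzenb\"ock curvature $\cL-\nabla^*\nabla$ is non-negative, then
\[
\|\nabla u\|_2^2\le\|\cL^{1/2}u\|_2^2=\|du\|_2^2+\|d^*u\|_2^2,\qquad u\in\Dom(\cL^{1/2}),
\]
and $|e^{-t\cL}\eta|\le e^{t\Delta}|\eta|$, where $\Delta$ is the Laplace--Beltrami operator \cite{HSU,Gun}. In particular $e^{-t\cL}$ contracts $L^1$.

\item[(F4)] The gradient of a $W^{1,2}_{\rm loc}$ function vanishes a.e.\ on the zero set of the function \cite[Lemma 7.7]{GT}. By iteration in charts, if $D$ is a differential operator of order $k$ and $u\in W^{k,2}_{\rm loc}$ is a section of a vector bundle, then $Du=0$ a.e.\ on $\{u=0\}$.
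\end{itemize}

Let $H\ge0$ be self-adjoint. If $e^{-tH}$ contracts $L^r$, the formula
$e^{-y\sqrt x}=\frac{y}{2\sqrt\pi}\int_0^\infty e^{-tx}e^{-y^2/4t}t^{-3/2}\,dt$ gives
\begin{equation}\label{eq:poisson}
\|e^{-y\sqrt{H+m}}f\|_r\le e^{-y\sqrt m}\|f\|_r,\qquad y,m>0 .
\end{equation}

The operators in Theorems \ref{thm:lie} and \ref{thm:hodge} are defined on smooth compactly supported data and extended by density. We may always work with $H+m$, $m>0$, in place of $H=-\Delta$ or $H=\cL$. Indeed, let $\kappa>0$ and suppose that $(H+m)^{-\kappa}h$ stays bounded in $L^2$ as $m\downarrow0$. By the spectral theorem, $h\perp\ker H$ and $(H+m)^{-\kappa}h\to H^{-\kappa}h$ in $L^2$. By Fatou's lemma, uniform $L^p$ bounds then persist at $m=0$. In particular, for such $h$ and $\kappa=1/2$, Minkowski's inequality gives
\begin{equation}\label{eq:reduce}
\|\Phi_1(H)h\|_p\le\|\alpha\|\sup_{m>0}\|(H+m)^{-1/2}h\|_p .
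\end{equation}

\subsection{Two pointwise inequalities}

The first is Burkholder's and the second is Pichorides'. We include the short proofs.

\begin{lemma}\label{lem:burk}
Let $1<p<2$ and $c=1/(p-1)$. For $a,b\ge0$,
\[
c^pa^p-b^p\ge p^{2-p}(ca-b)(a+b)^{p-1}.
\]
\end{lemma}

\begin{proof}
Normalize $a=1-b$, and let $\psi(b)$ be the left side minus the right side. Then $\psi(1/p)=\psi'(1/p)=0$. The function $\psi''=p(p-1)(c^pa^{p-2}-b^{p-2})$ increases with $b$ and is positive at $1/p$. So $\psi$ is concave on some $[0,b_0]$ with $b_0<1/p$, and convex and non-negative on $[b_0,1]$. It remains to check $\psi(0)\ge0$, that is, $p^{2-p}(p-1)^{p-1}\le1$. This is the weighted arithmetic-geometric mean inequality, since $(2-p)p+(p-1)^2=1$.
\end{proof}

\begin{lemma}\label{lem:pich}
Let $1<p\le2$, $\gamma=\pi/(2p)$ and $C_p=\tan\gamma=\cot(\pi/(2p^*))$. Put $\beta=\sin^{p-1}\gamma/\cos\gamma$. Then $\Psi(s,r)=\beta\re(|s|+\ii r)^p$ is subharmonic on $\R^2$, and
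\[
\Psi(s,r)\le C_p^p|s|^p-|r|^p .
\]
\end{lemma}

\begin{proof}
The function $\Psi$ is continuous, and harmonic for $s\neq0$. Across $s=0$ its $s$-derivative jumps by $2\beta p|r|^{p-1}\cos\frac{(p-1)\pi}2\ge0$. Hence it is subharmonic. In polar coordinates the inequality reads $F(\theta)\le F(\gamma)$ for $0<\theta<\pi/2$, where
\[
F(\theta)=\frac{\sin^p\theta+\beta\cos p\theta}{\cos^p\theta},\qquad
F'(\theta)=\frac{p\sin^{p-1}\theta}{\cos^{p+1}\theta}\Big(1-\beta\,\frac{\sin((p-1)\theta)}{\sin^{p-1}\theta}\Big).
\]
The last quotient has logarithmic derivative $(p-1)(\cot((p-1)\theta)-\cot\theta)\ge0$, and it equals $1/\beta$ at $\gamma$. So $F$ is maximal at $\gamma$.
\end{proof}

\section{Multiplier theorems}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
For $m>0$ and $x\ge0$ we have $m/\sqrt{m^2+x}=\int_\R e^{-\pi s^2(1+x/m^2)}\,ds$. By the spectral theorem,
\begin{equation}\label{eq:Q}
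Q_m:=m(m^2-L)^{-1/2}=\int_\R e^{(\pi s^2/m^2)L}\,e^{-\pi s^2}\,ds .
\end{equation}
This is an average of contractions, so $Q_m$ contracts $L^r$ for $1\le r\le\infty$. The same holds for $Q_0=0$. Hence $\Phi(-L)=\int(I-Q_m)\,d\alpha(m)$ has norm at most $2\|\alpha\|$ on every $L^r$, which already implies the bounds of \cite{BBCS}. On $L^2$ its norm is at most $\sup|\Phi|\le\|\alpha\|$, and the Riesz--Thorin theorem gives the stated constant.
\end{proof}

We have read $m/\sqrt{m^2+x}$ as $0$ when $m=x=0$. If it is read as $1$, then $Q_0$ is the strong $L^2$ limit of $Q_m$ as $m\downarrow0$. This is again a contraction of every $L^r$, so the proof is unchanged.

\section{Generalized Riesz transforms}

\subsection{A decomposition for local operators}

We work with sections of Euclidean vector bundles over a manifold $M$ with a $\sigma$-finite measure $\mu$. Hermitian bundles are regarded as real ones, and $\ang{f,g}=\int f\cdot g\,d\mu$. Let $A$ be self-adjoint on $L^2$, and let $D$ be a linear map from $\Dom(A)$ to the $L^2$ sections of a possibly different bundle. We assume:
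\begin{itemize}
\item[(H1)] for some $\omega>0$ we have $A\ge\omega$, and $\|e^{-tA}f\|_1\le e^{-\omega t}\|f\|_1$ for all $t>0$ and $f\in L^1\cap L^2$;
\item[(H2)] $\|Du\|_2\le\|Au\|_2$ for all $u\in\Dom(A)$;
\item[(H3)] $Du=0$ a.e.\ on $\{u=0\}$ for all $u\in\Dom(A)$.
\end{itemize}
Thus $T=DA^{-1}$ is a contraction in $L^2$.

\begin{lemma}\label{lem:dec}
Let $\lambda>0$, and let $f\in L^2$ vanish outside a set $E$ of finite measure. There is a section $g$ with $|g|\le\lambda\mathbf 1_E$ such that
\[
Tg=Tf\ \text{ a.e.\ on }E\cap\{|g|<\lambda\},\qquad\text{and}\qquad\ang{f-g,g}\ge0 .
\]
\end{lemma}

\begin{proof}
The set $K=\{g:|g|\le\lambda\mathbf 1_E\}$ is convex and weakly compact in $L^2$. Choose $g\in K$ minimizing $\|A^{-1/2}(f-g)\|_2$, and put $w=f-g$, $u=A^{-1}w$. The first variation gives $\ang{u,h}\le\ang{u,g}$ for all $h\in K$. Therefore $g=\lambda u/|u|$ a.e.\ on $E\cap\{u\ne0\}$. So a.e.\ on $E\cap\{|g|<\lambda\}$ we have $u=0$, and $Tf-Tg=Du=0$ by (H3).

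The second assertion is a form of Kato's inequality. Since $w\in L^1$, (H1) gives $u=\int_0^\infty e^{-sA}w\,ds\in L^1$. As $t\downarrow0$,
\[
w_t:=\frac{u-e^{-tA}u}{t}=\frac1t\int_0^te^{-sA}w\,ds
\]
tends to $w$ in $L^2$, hence in $L^1(E)$. Because $\|w_t\|_1\le\|w\|_1=\|w\|_{L^1(E)}$, it tends to $w$ in $L^1(M)$. Let $\sigma=g$ on $E$ and $\sigma=\lambda u/|u|$ outside $E$, with $0/0=0$. Then $|\sigma|\le\lambda$ and $\sigma\cdot u=\lambda|u|$, so
\[
t\ang{w_t,\sigma}\ge\lambda\|u\|_1-\lambda\|e^{-tA}u\|_1\ge0 .
\]
Letting $t\downarrow0$ gives $\ang{w,g}=\ang{w,\sigma}\ge0$.
\end{proof}

\subsection{Boundedness in $L^p$}

\begin{theorem}\label{thm:local}
Assume {\rm(H1)--(H3)}, and let $1<p\le2$. For every $f\in L^2$ vanishing outside a set of finite measure,
\[
\|DA^{-1}f\|_p\le\frac1{p-1}\|f\|_p .
\]
\end{theorem}

\begin{proof}
We may assume $p<2$. Let $E$ be any set of finite measure outside which $f$ vanishes, and put $a=|f|$, $b=|Tf|$. Given $\lambda>0$, take $g$ from Lemma \ref{lem:dec}. Then
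\[
\big(\min\{b,\lambda-a\}\big)^2\le|f-g|^2+|Tg|^2\qquad\text{a.e.\ on }E .
\]
Indeed, if $a\ge\lambda$ or $|g|=\lambda$, then $|f-g|\ge|\lambda-a|\ge|\min\{b,\lambda-a\}|$. Otherwise $|Tg|=b\ge\min\{b,\lambda-a\}\ge0$. Integrating, and using (H2) and $\ang{f-g,g}\ge0$, we get
\begin{equation}\label{eq:key}
\int_E\big(\min\{b,\lambda-a\}\big)^2d\mu\le\|f-g\|_2^2+\|g\|_2^2\le\|f\|_2^2 .
\end{equation}
In other words $\int_E\ell_\lambda\,d\mu\ge0$, where
\[
\ell_\lambda=a^2-\big(\min\{b,\lambda-a\}\big)^2=
\begin{cases}2a\lambda-\lambda^2,&\lambda<a+b,\\ a^2-b^2,&\lambda\ge a+b,\end{cases}
\]
is the Burkholder--\v Sver\'ak integrand. With $c=1/(p-1)$,
\begin{align*}
\int_0^\infty\ell_\lambda\,\lambda^{p-3}\,d\lambda
&=\Big(\frac{2a}{p-1}-\frac{a+b}p+\frac{a-b}{2-p}\Big)(a+b)^{p-1}\\
&=\frac{2}{p(2-p)}\,(ca-b)(a+b)^{p-1}.
\end{align*}
The same integral with $|\ell_\lambda|$ is at most a constant times $(a+b)^p$, which is integrable on $E$ since $L^2(E)\subset L^p(E)$. By Fubini's theorem, $\int_E(ca-b)(a+b)^{p-1}d\mu\ge0$. Lemma \ref{lem:burk} now gives $\int_Eb^p\,d\mu\le c^p\|f\|_p^p$. Finally let $E$ increase to $M$.
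\end{proof}

\subsection{Lie groups of compact type}

\subsubsection{Second order transforms}

\begin{proof}[Proof of Theorem \ref{thm:lie}(2)]
For $m>0$ take
\[
A=m-\Delta,\qquad D=\X_i\X_j+\X_j\X_i+\delta_{ij}A .
\]
Then (H1) holds by (F1), and (H3) by (F2) and (F4). The operator $T=R_iR_j+R_jR_i+\delta_{ij}I$ is self-adjoint, and by (F2)
\[
|\ang{Tf,f}|=\big|\delta_{ij}\|f\|_2^2-2\ang{R_if,R_jf}\big|\le\|f\|_2^2 .
\]
This proves (H2). Theorem \ref{thm:local} and duality give $\|Tf\|_p\le(p^*-1)\|f\|_p$ for $1<p<\infty$. Subtracting $\delta_{ij}f$ and letting $m\downarrow0$, we obtain
\[
\|(-\Delta)^{-1}(\X_i\X_j+\X_j\X_i)f\|_p\le(p^*-1+\delta_{ij})\|f\|_p .
\]
Now
\[
\frac1{\sqrt{x+m^2}\,(\sqrt{x+m^2}-m)}=\Big(1+\frac m{\sqrt{x+m^2}}\Big)\frac1x .
\]
So $\frac12\Phi_2(-\Delta)$ is $(-\Delta)^{-1}$ followed by $\int\frac12(I+Q_m)\,d\alpha(m)$, where $Q_\infty=I$. By \eqref{eq:Q} the latter operator has norm at most $\|\alpha\|$ on $L^p$.
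\end{proof}

\begin{remark}\label{rem:diag}
Take $G=\R^2$ and $i=j=1$, and let $\alpha$ be the unit mass at $\infty$. The operator is then $2\partial_1^2(-\Delta)^{-1}$, whose $L^2$ norm is $2$, whereas $p^*-1=1$ at $p=2$. For general $p$, write it as $S-I$ with $S=(\partial_1^2-\partial_2^2)(-\Delta)^{-1}$, and let $N_p$ be its norm. Exchanging the coordinates shows that $S+I$ also has norm $N_p$. The norm of $S$ is $p^*-1$ by \cite{GMS}. For $p\ge2$, the inequality $|z-w|^p+|z+w|^p\ge2(|z|^p+|w|^p)$ therefore gives $N_p^p\ge(p^*-1)^p+1$. By duality, $N_p>p^*-1$ for all $1<p<\infty$.
\end{remark}

\subsubsection{First order transforms}

We write $B''(z)[\xi]$ for the Hessian quadratic form of $B$ at $z$, evaluated at $\xi$.

\begin{lemma}\label{lem:B}
Let $1<p\le2$, $q=p/(p-1)$ and $\varepsilon>0$. There is a smooth, even, convex function $B$ on $\R^2$ with $B(0)=0$ such that
\begin{gather}
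B(s,t)\le\tfrac1pC_p^p(|s|+\varepsilon)^p+\tfrac1q(|t|+\varepsilon)^q,\label{eq:size}\\
B''(z)[\xi]+B''(z)[\zeta]\ge2\det(\xi,\zeta),\qquad z,\xi,\zeta\in\R^2 .\label{eq:hess}
\end{gather}
\end{lemma}

\begin{proof}
Put
\[
B_0(s,t)=\sup_{r\in\R}\big\{rt+\tfrac1p\Psi(s,r)\big\}.
\]
This function is even and lower semicontinuous, and the choice $r=0$ shows that $B_0\ge0$. By Lemma \ref{lem:pich} and Young's inequality, $B_0(s,t)\le\frac1pC_p^p|s|^p+\frac1q|t|^q$.

Fix $z=(s,t)$ and $r$, and set
\[
(s_\theta,t_\theta)=z+\xi\cos\theta+\zeta\sin\theta,\qquad r_\theta=r+\xi_1\sin\theta-\zeta_1\cos\theta .
\]
We average $B_0(s_\theta,t_\theta)\ge r_\theta t_\theta+\frac1p\Psi(s_\theta,r_\theta)$ over $\theta$. The mean of $r_\theta t_\theta$ is $rt+\frac12\det(\xi,\zeta)$. The point $(s_\theta,r_\theta)$ runs uniformly over a circle centered at $(s,r)$, so the mean of $\Psi(s_\theta,r_\theta)$ is at least $\Psi(s,r)$. Taking the supremum in $r$ gives
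\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}B_0(z+\xi\cos\theta+\zeta\sin\theta)\,d\theta\ge B_0(z)+\tfrac12\det(\xi,\zeta).
\end{equation}

Let $\rho\ge0$ be an even mollifier supported in the disc of radius $\varepsilon$, and put $B=B_0*\rho-(B_0*\rho)(0)$. Then $B$ satisfies \eqref{eq:size} and \eqref{eq:mean}. Taylor expansion of \eqref{eq:mean} to second order gives \eqref{eq:hess}, and the case $\zeta=0$ is convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}(1)]
Let $m>0$ and $A=\sqrt{m-\Delta}$. By \eqref{eq:reduce} it suffices to bound $R_i=\X_iA^{-1}$. Since $R_i^*=-R_i$, we may assume $p\le2$. We may also restrict to real functions: for complex $f$, apply the real estimate to $\re(e^{\ii\theta}f)$ and average its $p$-th power over $\theta$.

For real $f,g\in C_0^\infty(G)$ and $y\ge0$, put
\[
U=(u,v)=(e^{-yA}f,e^{-yA}g),\qquad J(y)=\int_GB(U)\,d\mu .
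\]
The map $y\mapsto U$ is smooth with values in $\Dom(\Delta)$. By \eqref{eq:poisson}, $U$ takes values in a fixed disc. On that disc $B''$ is bounded, $B'(z)=O(|z|)$ and $B(z)=O(|z|^2)$. We may therefore differentiate twice under the integral, and integrate by parts against $B'(U)\in W^{1,2}$. Since $\partial_y^2U=(m-\Delta)U$,
\[
J''=\int_G\Big(B''(U)[\partial_yU]+\sum_kB''(U)[\X_kU]+m\,B'(U)\cdot U\Big)d\mu .
\]
Every term is non-negative, because $B$ is convex and $B'(0)=0$. We keep the first term and the term $k=i$. By \eqref{eq:hess},
\[
J''\ge2\int_G(\partial_yu\,\X_iv-\partial_yv\,\X_iu)\,d\mu=4\ang{R_iAu,Av}=\frac{d^2}{dy^2}\ang{R_iu,v}.
\]
Thus $J-\ang{R_iu,v}$ is convex on $[0,\infty)$. It tends to $0$ at infinity by \eqref{eq:poisson}, so it is non-negative. At $y=0$ this says $\ang{R_if,g}\le\int B(f,g)\,d\mu$. The integrand vanishes outside a compact set independent of $\varepsilon$. Letting $\varepsilon\downarrow0$ in \eqref{eq:size} gives
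\[
\ang{R_if,g}\le\tfrac1pC_p^p\|f\|_p^p+\tfrac1q\|g\|_q^q .
\]
Normalizing $C_p\|f\|_p=\|g\|_q=1$, we conclude that $\|R_if\|_p\le C_p\|f\|_p$.
\end{proof}

\subsection{Generalized Riesz transforms on forms}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
Let $m>0$ and $A=\sqrt{\cL+m}$, and let $D$ be $d$ or $d^*$. By (F3) and \eqref{eq:poisson}, (H1) and (H2) hold and $\Dom(A)\subset W^{1,2}_{\rm loc}$. Hence (H3) holds by (F4). By Theorem \ref{thm:local}, both $dA^{-1}$ and $d^*A^{-1}$ have norm at most $1/(p-1)$ on $L^p$ for $1<p\le2$. Since $d$ and $d^*$ commute with $A^{-1}$, these two operators are adjoint to each other. Therefore $\|A^{-1}d\eta\|_p\le(p^*-1)\|\eta\|_p$ for $1<p<\infty$, and \eqref{eq:reduce} completes the proof.
\end{proof}

\begin{remark}
Two other choices in Theorem \ref{thm:local} may be noted. With $A=\sqrt{m-\Delta}$ and $D=\nabla$, it gives $\|\nabla(m-\Delta)^{-1/2}f\|_p\le(p-1)^{-1}\|f\|_p$ for $1<p\le2$ and all $m>0$ on any complete Riemannian manifold. On $\R^n$, the limiting bound for $m=0$ is obtained in \cite[Corollary 1.3]{BOexp} when $p\ge4/3$ or $n\le3$. With $A=m-\Delta$ and $D=(\partial_1\pm\ii\partial_2)^2$ on complex-valued functions in the plane, letting $m\downarrow0$ and using duality recovers the bound $p^*-1$ for the Beurling--Ahlfors transform, proved in \cite{Aga}.
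\end{remark}

\end{document}
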